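# Hölder continuity and nowhere smoothness of the dimension of self-affine sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the dimension of a self-affine set in $\mathbb R^d$ depends on its matrices. With no irreducibility assumption, we prove that the affinity dimension is pointwise Hölder continuous, and locally Hölder continuous wherever it is not an integer. We also prove a converse to Ruelle's analyticity theorem: for orientation-preserving planar systems, the dimension is $C^\infty$ near a system if and only if the system is dominated and its dimension is not $1$. For every $d\ge2$ and $\alpha>0$, there are open sets of strongly separated systems on which the Hausdorff dimension is nowhere locally $\alpha$-Hölder.

## 1. Introduction

For conformal systems, the solution of Bowen's equation depends analytically on analytic parameters [R2, RU]. Tanaka [T1] obtained asymptotic expansions for less regular perturbations of infinite conformal systems, and proposed the nonconformal case for future study. He later treated nonconformal perturbations of conformal systems [T2]. Here we study perturbations of general affine systems.

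### Setting

Fix $d,N\ge2$. For $A=(A_1,\dots,A_N)\in GL_d(\mathbb R)^N$ and a word $w$, write $A_w=A_{w_1}\cdots A_{w_n}$. For $0\le s\le d$, Falconer's singular value function [F] is
$$\varphi^s(g)=\prod_{j=1}^d\|\wedge^jg\|^{\beta_j(s)},\qquad \beta_j(s)=\max\{0,1-|s-j|\}.$$
Put
$$Z_n(A,s)=\sum_{|w|=n}\varphi^s(A_w),\qquad P(A,s)=\lim_n\tfrac1n\log Z_n=\inf_n\tfrac1n\log Z_n .$$
Let $\mathcal A$ be the open set of tuples with all $\|A_i\|<1$ and $\sum_i|\det A_i|<1$. For $A\in\mathcal A$, the *affinity dimension* $\dim A\in(0,d)$ is the zero of $P(A,\cdot)$. Locally uniformly in $A$,
$$c(s'-s)\le P(A,s)-P(A,s')\le C(s'-s)\quad(s<s'),\qquad P(rA,s)=P(A,s)+s\log r.\tag{1}$$
For $0<s<d$ set
$$J(s)=\{1\le j\le d-1:|s-j|<1\},\qquad \beta(s)=\min_{j\in J(s)}\beta_j(s).$$

Order the singular values $\alpha_i(g)$ and the eigenvalues $\lambda_i(g)$ by non-increasing modulus.

- $A$ is *$j$-dominated* if $\alpha_{j+1}(A_w)/\alpha_j(A_w)\le C\kappa^{|w|}$ for some $\kappa<1$ and all $w$.
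- $g$ is *$j$-proximal* if $|\lambda_j|>|\lambda_{j+1}|$.
- $g$ is *$j$-elliptic* if $\lambda_j,\lambda_{j+1}$ are nonreal conjugates and no other eigenvalue has their modulus.

All three conditions are open. For $d=2$ we omit $j$.

### Previous results

Under strong separation, the attractor has Hausdorff dimension $\dim A$ whenever the $A_i$ generate a Zariski dense group. This is due to Bárány–Hochman–Rapaport for $d=2$ [BHR], to Rapaport with Morris–Sert for $d=3$ [Ra, MS], and to Li–Pan–Zhang for all $d$ [LPZ, Theorem 1.1]. For $d=2$, strong irreducibility and one proximal product suffice.

Feng and Shmerkin [FS] proved that $\dim$ is continuous, and Morris [M] gave an effective proof. Jurga and Morris [JM] asked what more can be said. They proved analyticity for irreducible planar tuples of non-integer dimension that strictly preserve a cone.

Hölder estimates are known for two related quantities, the joint spectral radius [EW, CS] and Lyapunov exponents (see [Ba]). Bezerra and Duarte [BD], extending Halperin's example [ST], bounded the Hölder exponent of the Lyapunov exponent of non-uniformly hyperbolic random $SL_2$ products by the ratio of entropy to exponent. This gives no obstruction to smoothness when the ratio exceeds $1$.

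To my knowledge, no general Hölder estimate for $\dim$ was known, nor any open set on which it is nowhere smooth.

### New results

**Theorem A.** There is $K=K(d)$ such that, for $A,B$ in any compact set $\mathcal K\subset\mathcal A$,
$$|\dim A-\dim B|\le C_{\mathcal K}\,\|A-B\|^{\beta(\dim A)/(K+2)}.$$
Thus $\dim$ is pointwise Hölder everywhere. It is locally Hölder wherever it is not an integer, and on all of $\mathcal A$ if $d=2$. For $d\ge3$, local Hölder continuity can fail at an integer value.

The underlying estimate, Theorem 2.1, also holds for infinite systems.

**Theorem B.** Let $d=2$ and $A\in\mathcal A$. If some product $A_w$ is elliptic, then $\dim$ is not $C^\infty$ on any neighbourhood of $A$. If all $\det A_i>0$, the following are equivalent:

1. $\dim$ is $C^\infty$ near $A$;
2. $\dim$ is real analytic near $A$;
3. $A$ is dominated and $\dim A\ne1$.

**Theorem C.** Let $d\ge2$, $A\in\mathcal A$ and $s=\dim A\notin\mathbb Z$. Suppose that some product is $j$-elliptic, where $j\in J(s)$.

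(a) If some generator $A_i$ is $j$-proximal, then $\dim$ is not $C^\infty$ on any neighbourhood of $A$.

(b) If a product $A_v$ is $j$-proximal, with eigenvalues $\lambda_i$, and
$$\beta_j(s)-\frac{2\sum_{i=1}^d\beta_i(s)\log|\lambda_1\cdots\lambda_i|}{\log|\lambda_j/\lambda_{j+1}|}<\alpha<1,\tag{2}$$
then $\dim$ is not $\alpha$-Hölder on any neighbourhood of $A$.

These hypotheses are open, so regularity fails throughout open sets.

**Corollary D.** For strongly separated systems $\{A_ix+a_i\}$, the negative conclusions of Theorems B and C hold for the Hausdorff dimension of the attractor. The equivalence in Theorem B holds for it when $A$ is irreducible. The estimate of Theorem A holds for it on Zariski dense tuples.

**Example.** Let $A_1=\operatorname{diag}(\frac12,\frac14,\dots,\frac14)$ and $A_2=r\operatorname{diag}(R,\frac12,\dots,\frac12)$, where $R$ is the planar rotation by $\pi/2$ and $0<r<\frac14$. Take $a_1=0$ and $a_2=\frac34e_1$. This system is strongly separated. Its affinity dimension $s$ tends to $0$ with $r$, and the left side of (2) for $v=1$ is $3s$. So for every $\alpha>0$ there is an open set of systems on which the Hausdorff dimension is nowhere locally $\alpha$-Hölder.

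### Method

Theorem A rests on exchanging the tails of random words. For Theorems B and C we attach weights to the generators. The pressure is analytic in the weights, and this lets us transport smoothness *in the matrices* from one choice of weights to any other. We then choose weights that concentrate on one periodic orbit, where a tangency of Halperin's type produces a detectable singularity.

Throughout, $c,C>0$ denote constants that may change from line to line.

## 2. Hölder continuity

**Theorem 2.1.** There is $K=K(d)$ with the following property. Let $A$ be a finite or countable family in $GL_d(\mathbb R)$, let $0<s<d$, and suppose $Z_1=Z_1(A,s)<\infty$. Put $P=P(A,s)$ and $\Gamma=Z_1e^{-P}\ge1$.

(a) For all $n\ge1$, we have $e^{nP}\le Z_n\le(\Gamma n)^Ke^{nP}$.

(b) If $B_i=(I+E_i)A_i$ with $\sup_i\|E_i\|\le\delta<1$, then
$$P(B,s)\le P+C_d\Gamma^K\delta^{\beta(s)/(K+2)}.$$

Here $\Gamma$ is finite, because $e^P\ge|\det A_1|^{s/d}$.

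**Lemma 2.2 (exchange).** There is $M=M(d)$ such that, for any $g_1,h_1,\dots,g_M,h_M\in GL_d(\mathbb R)$, some $a<b$ satisfy
$$\varphi^s(g_ah_a)\,\varphi^s(g_bh_b)\le4^d\,\varphi^s(g_ah_b)\,\varphi^s(g_bh_a).\tag{3}$$

*Proof.* Fix $j$. Choose unit vectors $x_a,y_a\in\wedge^j\mathbb R^d$ with $\langle y_a,\wedge^j(g_ah_a)x_a\rangle=\|\wedge^j(g_ah_a)\|=:r_a$. The matrix
$$m_{ab}=r_a^{-1}\langle(\wedge^jg_a)^Ty_a,(\wedge^jh_b)x_b\rangle$$
has rank at most $2^d$. So the symmetric matrix $T_{ab}=m_{ab}m_{ba}$ has rank at most $4^d$. Its diagonal entries equal $1$.

Call a pair $\{a,b\}$ *$j$-bad* if $|T_{ab}|<4^{-d}$. There cannot be $4^d+1$ indices all of whose pairs are $j$-bad, since the corresponding submatrix of $T$ would be strictly diagonally dominant, hence invertible.

By Ramsey's theorem with $d$ colours, for $M$ large in terms of $d$ some pair is not $j$-bad for any $j$. For that pair and every $j$,
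$$\|\wedge^j(g_ah_b)\|\,\|\wedge^j(g_bh_a)\|\ge4^{-d}r_ar_b .$$
Raise this to the power $\beta_j(s)$ and multiply over $j$, using $\sum_j\beta_j(s)\le1$. ∎

*Proof of Theorem 2.1(a).* The lower bound is submultiplicativity. Let $n\ge M$ and $L=\lfloor n/M\rfloor$. Sample $M$ independent words of length $n$ with law $\varphi^s(A_w)/Z_n$. Write the $a$-th word as $u_av_a$ with $|u_a|=aL$.

Some fixed pair $a<b$ satisfies (3), for $g_a=A_{u_a}$ and $h_a=A_{v_a}$, with probability at least $M^{-2}$. For that pair the map $(u_av_a,u_bv_b)\mapsto(u_av_b,u_bv_a)$ is injective. Summing (3) gives
$$Z_n^2\le4^dM^2Z_{n-r}Z_{n+r},\qquad r=(b-a)L\in[n/(2M),n).\tag{4}$$

Choose $K\ge M$ with $4^dM^2(1-\frac1{4M^2})^K<1$. For $\tau>0$, the sequence $y_n=Z_ne^{-n(P+\tau)}n^{-K}$ tends to $0$, so it has a maximum at some $n$. If $n\ge M$, then (4) gives
$$y_n^2\le4^dM^2(1-r^2/n^2)^Ky_{n-r}y_{n+r}<y_n^2,$$
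which is absurd. So the maximum occurs at some $n<M$, and is at most $\Gamma^M$. Let $\tau\to0$. ∎

*Proof of Theorem 2.1(b).* We adapt the extremal-norm argument used for the joint spectral radius (compare [EW]). For $x=(x_1,\dots,x_d)$ with $0\ne x_j\in\wedge^j\mathbb R^d$, put $|x|=\prod_j\|x_j\|^{\beta_j(s)}$. Matrices act on $x$ by their exterior powers. For $0<\tau\le1$ define
$$F(x)=\sum_we^{-|w|(P+\tau)}|A_wx|,$$
where the sum includes the empty word. By (a),
$$|x|\le F(x)\le G|x|,\quad G=C\Gamma^K\tau^{-K-1},\qquad\text{and}\qquad\sum_iF(A_ix)\le e^{P+\tau}F(x).$$

Write $\beta=\beta(s)$. If $\|E\|\le\delta$, then for every $g$,
$$|g(I+E)x|\le|gx|+C\delta^\beta\varphi^s(g)|x|.$$
Indeed, for the factors with $j<d$ use $(a+b)^{\beta_j}\le a^{\beta_j}+b^{\beta_j}$. The factor with $j=d$ is multiplied by at most $1+C\delta$. Hence $F((I+E)x)\le(1+CG\delta^\beta)F(x)$, and
$$\sum_iF(B_ix)\le e^{P+\tau}(1+CG\delta^\beta)F(x).$$
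Iterate this. Since $\varphi^s(g)\le C\sum_x|gx|$, with $x$ ranging over tuples of basis vectors, we get $P(B,s)\le P+\tau+CG\delta^\beta$. Take $\tau=\delta^{\beta/(K+2)}$. ∎

*Proof of Theorem A.* On compact sets $\Gamma$ is bounded, uniformly in $s$. Apply (b) with $s=\dim A$, apply it again with $A$ and $B$ interchanged, and use (1). This proves the estimate. The function $\beta$ is positive and continuous off the integers, and equals $\min(s,2-s)$ when $d=2$. The local Hölder statements follow.

For the last assertion, let $d\ge3$, let $a$ be near $\frac12$, let $\delta\ge0$ be small, and put
$$M_1=\begin{pmatrix}2&\delta\\ \delta&1/2\end{pmatrix},\quad M_2=\begin{pmatrix}1/2&\delta\\ \delta&2\end{pmatrix},\quad A_i^{a,\delta}=\operatorname{diag}\big(a,\tfrac1{10}M_i,\tfrac1{100}I_{d-3}\big).$$
For $0<\theta<1$, with $w$ uniformly random of length $n$,
$$P(A^{a,\delta},1+\theta)=\log(2a)-\theta\log10+k_\delta(\theta),\qquad k_\delta(\theta)=\lim_n\tfrac1n\log\mathbb E\|M_w\|^\theta .$$
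We have $k_0(\theta)=\log\cosh(\theta\log2)\le\theta^2$.

For $\delta>0$, cut $w$ into blocks of length $m$. An entry of $M_w$ is a sum of nonnegative products over index paths. Choose the path that uses, in each block, the index with the larger diagonal product. Each block then contributes at least $(\delta/2)2^{|S_m|}$, where $S_m$ is a simple random walk. By Jensen's inequality,
$$k_\delta(\theta)\ge\theta\,\frac{c\sqrt m-\log(2/\delta)}m\ge\frac{2c_0\theta}{\log(1/\delta)}$$
for a suitable $m\asymp\log^2(1/\delta)$ and an absolute constant $c_0>0$.

Take $\theta=c_0/\log(1/\delta)$, and choose $a$ so that $\dim A^{a,0}=1+\theta$. Then (1) gives $\dim A^{a,\delta}-\dim A^{a,0}\ge c/\log^2(1/\delta)$. The two tuples are $O(\delta)$ apart, and both tend to $A^{1/2,0}$, which has dimension $1$. ∎

## 3. Analyticity under domination

The following is essentially Ruelle's argument [R1]. We include it for completeness.

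**Proposition 3.1.** If $s=\dim A\notin\mathbb Z$ and $A$ is $j$-dominated for all $j\in J(s)$, then $\dim$ is real analytic near $A$.

*Proof.* Fix $j\in J(s)$. By [BG], the cocycle $\wedge^jA_{\omega_0}$ over the two-sided shift $T$ has a dominated splitting $E\oplus F$ with dominant line $E$. Such a splitting is Hölder continuous. For $B$ near $A$, write $\wedge^jB_{\omega_0}$ in blocks $b_{kl}$ for this splitting.

The graph of a section $g$ of $\operatorname{Hom}(E,F)$ is invariant exactly when
$$g=\big[(b_{21}+b_{22}g)(b_{11}+b_{12}g)^{-1}\big]\circ T^{-1}.$$
The right side is analytic in $(B,g)$ on Hölder sections. By domination, its $g$-derivative at $(A,0)$ has spectral radius less than $1$ if the Hölder exponent is small. The implicit function theorem gives an analytic solution $g_B$, whose graph is the dominant line for $B$.

So $\psi_B^j=\log|b_{11}+b_{12}g_B|$ is a Hölder potential depending analytically on $B$. Its Birkhoff sums equal $\log\|\wedge^jB_w\|+O(1)$. For $s'$ near $s$, $P(B,s')$ is therefore the classical pressure of
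$$\sum_{j\in J(s)}\beta_j(s')\psi_B^j+\beta_d(s')\log|\det B_{\omega_0}|.$$
Classical pressure is analytic on Hölder potentials [R3]. Now use (1) and the implicit function theorem. ∎

## 4. Weights and the propagation of smoothness

Fix a set $J\subset\{1,\dots,d-1\}$ consisting of one index or two consecutive indices. For $b\in(0,\infty)^J$ and weights $p\in(0,\infty)^N$, put $p_w=p_{w_1}\cdots p_{w_n}$ and
$$\Phi(g)=\prod_{i\in J}\|\wedge^ig\|^{b_i},\qquad W_n=\sum_{|w|=n}p_w\Phi(A_w),\qquad Q(A,p,b)=\inf_n\tfrac1n\log W_n .$$
The infimum is a limit. It is upper semicontinuous in $p\in[0,\infty)^N$. If $J=J(s)$ and $b(s)=(\beta_i(s))_{i\in J}$, then
$$Q(A,p,b(s))=P\big((r_iA_i)_i,s\big),\qquad r_i=\big(p_i|\det A_i|^{-\beta_d(s)}\big)^{1/s}.\tag{5}$$

**Lemma 4.1.** Let $s_0=\dim A^0$. If $\dim$ is $C^\infty$ near $A^0$, then $P$ is $C^\infty$ near $(A^0,s_0)$. If $\dim$ is $\alpha$-Hölder near $A^0$, then so is $P(\cdot,s)$ for each $s$ near $s_0$.

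*Proof.* By (1), $\dim(rA)=s$ exactly when $P(A,s)=-s\log r$. In the smooth case, (1) also shows that $\partial_r\dim(rA^0)\ne0$ at $r=1$. So $r$ is a smooth function of $(A,s)$, and hence so is $P$. In the Hölder case, with the same $r$,
$$|P(B,s)-P(A,s)|=|P(rB,s)|\le C|\dim(rB)-\dim(rA)|.\qquad∎$$

**From now until the end of Section 6, $b=\sigma\mu$ with $\sigma>0$ and $\mu$ a fixed vector of positive integers.**

Let $\pi$ be the irreducible subrepresentation of $\bigotimes_{i\in J}(\wedge^i\mathbb R^d)^{\otimes\mu_i}$ generated by the highest weight vector $\bigotimes_i(e_1\wedge\dots\wedge e_i)^{\otimes\mu_i}$. The singular value decomposition gives $\Phi(g)=\|\pi(g)\|^\sigma$. Thus $Q$ is the norm pressure of the tuple $(p_i^{1/\sigma}\pi(A_i))$, and is continuous in $(A,p,\sigma)$ by [FS].

Call $A$ *generic* if it generates a Zariski dense semigroup in $GL_d$. Generic tuples form a residual set, since they include those with algebraically independent entries. Indeed, for such a tuple the powers of $A_1$ are Zariski dense in a maximal torus. The $A_2$-conjugate of its Lie algebra has a nonzero component in every root space.

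For generic $A$, the matrices $B_i=\pi(A_i)$ generate a strongly irreducible semigroup containing a $1$-proximal element [GM]. So do their transposes. Under these two conditions, Guivarc'h and Le Page [GL, Theorem A] prove the following for every $\sigma>0$:

> On Hölder functions of sufficiently small exponent on projective space, the operator $\mathcal Lf(x)=\sum_ip_i\|B_ix\|^\sigma f(B_i\cdot x)$, where $\|x\|=1$, has the simple eigenvalue $e^Q$, with a strictly positive eigenfunction. The rest of its spectrum lies in a strictly smaller disc.

**Lemma 4.2.**

(i) For generic $A$, the function $Q(A,p,\sigma\mu)$ is real analytic in $(p,\sigma)\in(0,\infty)^{N+1}$.

(ii) Fix $p,\sigma$. Every nonempty open set of tuples has a nonempty open subset on which
$$\sum_{|u|=k,\ |u'|=l}p_up_{u'}\Phi(A_ugA_{u'})\asymp e^{(k+l)Q}\,\Phi(g),\tag{6}$$
uniformly in $A$, in $g\in GL_d(\mathbb R)$ and in $k,l\ge0$.

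If $d=2$, $\mu=1$ and $\sigma\ge1$, put $Y_n=\sum_{|w|=n}p_w\sum_{k,l}|(A_w)_{kl}|^\sigma$. Then on this subset we may also require, for some $C$ and $\kappa<1$,
$$|e^{-nQ}Y_n-e^{-mQ}Y_m|\le C\kappa^m\qquad(n\ge m).\tag{7}$$

*Proof.* The operator $\mathcal L$ is analytic in $(p,\sigma)$, and $\|\mathcal L^n1\|_\infty\asymp W_n$. So (i) follows from perturbation theory for a simple dominant eigenvalue.

For generic $A$, the positive eigenfunction gives $\sum_{|u|=k}p_u\|B_ux\|^\sigma\asymp e^{kQ}\|x\|^\sigma$ for all vectors $x$. Apply this to the columns of a matrix, and the transposed statement to its rows. This proves (6) for that $A$. The spectral gap, applied to $f(x)=|x_1|^\sigma+|x_2|^\sigma$, proves (7) for that $A$.

With fixed constants, (6) and (7) are closed conditions on $A$. Baire's theorem gives (ii). ∎

The next lemma is in the spirit of the Bernstein–Siciak theorems on separate analyticity.

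**Lemma 4.3 (propagation).** Let $U\subset\mathbb R^k$ be open and nonempty, and let $f:U\times[0,1]\to\mathbb R$ be continuous. Suppose that $f(x,\cdot)$ is real analytic on $[0,1]$ for a residual set of $x$, and that $f$ is $C^\infty$ on $U\times[0,\eta]$ for some $\eta\in(0,1)$. Then $f(\cdot,1)$ is $C^\infty$ on some nonempty open subset of $U$.

*Proof.* Let $\Omega_m$ be the complex $1/m$-neighbourhood of $[0,1]$. Consider the set of $x$ for which $f(x,\cdot)$ extends holomorphically to $\Omega_m$ with bound $m$. It is closed, by Montel's theorem. By Baire's theorem, for some $m$ it contains a closed ball in $U$. We work in this ball.

Let $\nabla_y^n$ be the $n$-th difference in $x$ with step $y$. The function $z\mapsto\nabla_y^nf(x,z)$ is holomorphic on $\Omega_m$ and bounded there by $2^nm$. On $[0,\eta]$ it is $O_n(|y|^n)$. The two-constants theorem gives
$$|\nabla_y^nf(x,1)|\le C_n|y|^{\theta n},\tag{8}$$
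where $\theta>0$ is the harmonic measure of $[0,\eta]$ in $\Omega_m\setminus[0,\eta]$, seen from $1$. The point is that $\theta$ does not depend on $n$.

To deduce that $g=f(\cdot,1)$ is smooth inside the ball, take a mollifier $\psi$ and put
$$S_hg(x)=\sum_{l=1}^n(-1)^{l+1}\binom nl\int g(x+lhy)\psi(y)\,dy .$$
This is convolution with a smooth kernel at scale $h$, and (8) gives $g-S_hg=O(h^{\theta n})$. Since
$$S_hg-S_{h/2}g=S_h(g-S_{h/2}g)-S_{h/2}(g-S_hg),$$
the left side has $C^r$ norm $O(h^{\theta n-r})$. Summing over dyadic $h$ shows that $g\in C^r$ for $r<\theta n$. As $n$ is arbitrary, $g$ is smooth. ∎

## 5. Tangencies

Fix $p$, $b$ and $j\in J$. Throughout Sections 5 and 6, $U$ is a nonempty open set of tuples, and $v,y$ are words such that **$A_v$ is $j$-proximal and $A_y$ is $j$-elliptic for all $A\in U$**. With $\lambda_i=\lambda_i(A_v)$ and $\rho_i=|\lambda_1\cdots\lambda_i|$, define
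$$\gamma=\log|\lambda_j/\lambda_{j+1}|,\qquad \Delta=|v|Q-\log p_v-\sum_{i\in J}b_i\log\rho_i,\qquad \vartheta=b_j+2\Delta/\gamma .$$
These functions are continuous on $U$. Considering the words $v^n$ shows that $\Delta\ge0$.

**Lemma 5.1.** There are a line $A(t)=A(0)+tE$ with $A(0)\in U$, and a word $z$, with the following property. Put
$$X_L=v^Lzv^L,\qquad q_L(t)=p_{X_L}\Phi(A_{X_L}(t))\,e^{-|X_L|Q(t)}.$$
Then, for all small $|t|$ and all $L\ge1$,
$$c|t|^{b_j}\le e^{2L\Delta(t)}q_L(t)\le C\big(|t|+e^{-L\gamma(t)}\big)^{b_j}.$$

*Proof.* We shrink $U$ several times. The discriminant of $A_v$ is a nonzero polynomial in $A$, as one sees by taking every $A_i=\operatorname{diag}(1,\dots,d)$. So we may assume that $A_v$ has an analytic complex eigenbasis on $U$. One of its finitely many orderings is by non-increasing modulus on a set with interior, and we may assume that this holds on all of $U$.

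Let $D_i(g)$ be the leading principal $i\times i$ minor of $g$ in this basis. By proximality, $D_j(g)$ is real for real $g$. Reading off matrix entries gives, for $g$ in a bounded set,
$$c|D_i(g)|\le\rho_i^{-2L}\|\wedge^i(A_v^LgA_v^L)\|\le C .$$
For $i=j$ the upper bound improves to $C(|D_j(g)|+e^{-L\gamma})$. So it suffices to find $z$ and a line such that $D_j(A_z(t))$ has a simple zero at $0$, while $D_{j'}(A_z(0))\ne0$ for the other index $j'=j\pm1$ in $J$, if there is one.

The matrix $\wedge^jA_y$ has exactly two eigenvalues of maximal modulus, $re^{\pm i\theta}$. They are simple and nonreal. The matrix $\wedge^{j'}A_y$ has a simple dominant eigenvalue $r'$. For $z=uy^ku'$, as $k\to\infty$,
$$r^{-k}D_j(A_z)=2\operatorname{Re}(ae^{ik\theta})+o(1),\qquad (r')^{-k}D_{j'}(A_z)=a'+o(1),$$
with errors tending to zero locally in $C^1$.

The spectral projections involved have rank one. So each of $a,a'$ is a matrix coefficient of $A_u$ times a matrix coefficient of $A_{u'}$, in an exterior power. These coefficients are nonzero polynomials on $GL_d$, because exterior powers are irreducible over $\mathbb C$. At a generic point of $U$ we may therefore choose $u,u'$ with $aa'\ne0$. Shrink $U$ so that this persists.

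The analytic function $\theta$ is not constant on any open set. Otherwise the resultant $\prod_{k,l}(\lambda_k(A_y)-\zeta\lambda_l(A_y))$ would vanish identically in $A$ for the constant $\zeta=e^{2i\theta}\ne1$. But it is nonzero when all $A_i=I$.

Choose a segment in $U$ along which $\theta'\ne0$. For large $k$, the function $r^{-k}D_j(A_z)$ changes sign on it. At a zero, $\operatorname{Re}(ae^{ik\theta})=o(1)$, so the derivative has modulus at least $ck-C>0$. Take this zero as $A(0)$. ∎

We use the lemma at the following scale:
$$h=Le^{-L\gamma(0)},\qquad \ell=|X_L|=O(\log(1/h)),\qquad q=h^{b_j}e^{-2L\Delta(0)}=h^{\vartheta(0)+o(1)} .$$
Suppose that $Q(t)-Q(0)=O(|t|^\alpha)$ for some $\alpha>0$. For $t=O(h)$, both $L(\Delta(t)-\Delta(0))$ and $L(\gamma(t)-\gamma(0))$ then tend to $0$ as $L\to\infty$. Hence
$$c|\tau|^{b_j}\le\frac{q_L(\tau h)}q\le C\big(|\tau|+1/L\big)^{b_j}\qquad(|\tau|\le T,\ L\ge L_0(T)),\tag{9}$$
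with $c,C$ independent of $T$.

## 6. Two ways to detect a singularity

**Proposition 6.1.** If $\vartheta<\alpha<1$ on $U$, then $Q(\cdot,p,b)$ is not $\alpha$-Hölder on $U$.

*Proof.* Suppose that it is. Shrink $U$ so that (6) holds, and take the line from Lemma 5.1. We ignore the finitely many real $t$ at which some $A_i(t)$ is singular. Since $Q(t)\le\log W_1(t)\le C\log(2+|t|)$, we have
$$Q(t)\le Q(0)+C|t|^\alpha\qquad(t\in\mathbb R).\tag{10}$$

Let $\omega$ be the probability measure
$$d\omega(t)=\frac{h\,dt}{\pi((t-h)^2+h^2)}.$$
If $\operatorname{Im}\zeta\le0$, then $\int\log|t-\zeta|\,d\omega=\log|h+ih-\zeta|\ge\log|h-\zeta|$. By conjugation, the resulting inequality holds for every $\zeta\in\mathbb C$. Thus $\log|f(h)|\le\int\log|f|\,d\omega$ for every polynomial $f$. Applying this to matrix coefficients that attain the norms at $t=h$ gives
$$\log\Phi(A_w(h))\le\int\log\Phi(A_w(t))\,d\omega(t).$$

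Let $\nu_t(w)=p_w\Phi(A_w(t))/W_n(t)$, a probability on words of length $n$. Let
$$H(t)=\sum_w\nu_h(w)\log\frac{\nu_h(w)}{\nu_t(w)}\ge0 .$$
Averaging the previous inequality over $\nu_h$ yields
$$\log W_n(h)+\int H\,d\omega\le\int\log W_n\,d\omega .\tag{11}$$

Take $n=M\ell$ and divide each word into $M$ blocks of length $\ell$. Let $S$ count the blocks equal to $X_L$. By (6), $\mathbb E_{\nu_h}S\ge cMq_L(h)$.

For small $t$, (6) and submultiplicativity show that $k$ prescribed blocks all equal $X_L$ with $\nu_t$-probability at most $C^{k+1}q_L(t)^k$. Summing over sets of blocks gives $\mathbb E_{\nu_t}2^S\le C(1+Cq_L(t))^M$. By Jensen's inequality,
$$H(t)\ge(\log2)\,\mathbb E_{\nu_h}S-\log\mathbb E_{\nu_t}2^S\ge M\big(cq_L(h)-Cq_L(t)\big)-C.$$

By (9), there is a fixed $\eta>0$ such that $H(t)\ge cMq-C$ for $|t|\le\eta h$ and large $L$. The $\omega$-measure of this interval is a positive constant. Divide (11) by $n$ and let $M\to\infty$. Fatou's lemma applies because $\frac1n\log W_n\le\log W_1$. We obtain
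$$Q(h)+cq/\ell\le\int Q\,d\omega .$$
Now (10), $\alpha<1$ and $Q(h)\ge Q(0)-Ch^\alpha$ give $q/\ell=O(h^\alpha)$. This contradicts $q/\ell=h^{\vartheta(0)+o(1)}$. ∎

The second argument detects singularities of high order. We need it when every generator is elliptic.

**Proposition 6.2.** Let $d=2$ and $\Phi=\|\cdot\|^\sigma$, with $\sigma$ an odd positive integer. If $2(\sigma+1)\Delta<\gamma$ on $U$, then $Q(\cdot,p,\sigma)$ is not $C^{\sigma+1}$ on $U$.

*Proof.* Suppose that it is. Shrink $U$ so that (6) and (7) hold, and take the line from Lemma 5.1. Multiplying all weights by one constant changes none of the hypotheses, so assume $Q(0)=0$.

Choose $\eta$ with $2\Delta(0)/\gamma(0)<\eta<1/(\sigma+1)$, and put
$$M=\lfloor h^{-\eta}/\ell\rfloor,\qquad n=M\ell,\qquad m=\lceil\log^2(1/h)\rceil,\qquad a=Mq .$$
Then $a=h^{\xi+o(1)}$ with $0<\xi<\sigma$, while $(1-\eta)(\sigma+1)>\sigma$. So, as $L\to\infty$,
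$$a\to0,\qquad (nh)^{\sigma+1}+(mh)^\sigma+\kappa^m=o(a).\tag{12}$$

Fix $\tau\in\mathbb Z$. Let $\mathcal Df$ be the $(\sigma+1)$-th forward difference of $f$, with step $h$, at $\tau h$. For a set $\mathcal W$ of words of length $n$, let $Y_{\mathcal W}$ be the corresponding part of the sum $Y_n$.

*Step 1: $\mathcal DY_{\mathcal W}\ge-o(a)$, uniformly in $\mathcal W$.*

For $|w|=k$ put $R_w=\sup\{\|A_w(t)\|:t\in\mathbb C,\ |t|\le1/k\}$. Expand $A_w(t)$ in powers of $t$. A term of degree $r$ has $r$ factors from $E$, separating $r+1$ unperturbed products. By (6) and Minkowski's inequality,
$$\Big(\sum_{|w|=k}p_wR_w^\sigma\Big)^{1/\sigma}\le\sum_r\binom kr k^{-r}C^{r+1}\le C'.$$

Let $f$ be an entry of $A_w(t)$. Cauchy's estimates give $|(f^\sigma)^{(r)}|\le C_rk^rR_w^\sigma$ for $|t|\le1/(2k)$.

Since $\sigma$ is odd, $|f|^\sigma=\operatorname{sgn}(f)f^\sigma$ on the real line. This function is $C^{\sigma-1}$. Its $\sigma$-th derivative jumps *upward*, by $2\,\sigma!\,|f'|^\sigma$, at each zero of $f$. So its $(\sigma+1)$-th distributional derivative is at least $-Ck^{\sigma+1}R_w^\sigma$.

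Summing over words gives $\mathcal DY_{\mathcal W}\ge-C(nh)^{\sigma+1}$, which proves the claim by (12). It also gives $|Y_m^{(r)}|\le Cm^r$ for $r\le\sigma$, almost everywhere on $|t|\le1/(2m)$.

*Step 2: $\mathcal DY_n=o(a)$.*

For $t=O(h)$ we have $e^{nQ(t)}=1+o(1)$. By (7),
$$Y_n(t)=Y_m(t)\,e^{(n-m)Q(t)}+O(\kappa^m).$$
By the assumed smoothness, the $r$-th derivative of the exponential is $O(n^r)$ for $r\le\sigma+1$.

Apply the Leibniz rule for differences. The term in which all differences fall on $Y_m$ is $O((mh)^\sigma)$. Every other term is $O((nh)^{\sigma+1})$. Now use (12).

*Step 3: the contradiction.*

Let $\mathcal W$ consist of the words in which at least one of the $M$ blocks equals $X_L$. Apply Step 1 to $\mathcal W$ and to its complement. With Step 2, this gives $\mathcal DY_{\mathcal W}=o(a)$.

By (6), submultiplicativity and the Bonferroni inequalities, for $t=O(h)$ and large $L$,
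$$cMq_L(t)-C(Mq_L(t))^2\le Y_{\mathcal W}(t)\le CMq_L(t).$$
By (9) and $a\to0$, we may pass to a subsequence along which $Y_{\mathcal W}(\tau h)/a\to g(\tau)$ for every $\tau\in\mathbb Z$. The limit satisfies $g(\tau)\ge c|\tau|^\sigma$.

The $(\sigma+1)$-th difference of $g$ vanishes, so $g$ is a polynomial of degree at most $\sigma$. Since $\sigma$ is odd, such a polynomial cannot be at least $c|\tau|^\sigma$ at both ends of $\mathbb Z$. ∎

## 7. Proofs of Theorems B and C and Corollary D

Denote the given tuple by $A^0$ and put $s_0=\dim A^0$. When $s_0\notin\mathbb Z$, put $J=J(s_0)$ and $p_i^0=|\det A_i^0|^{\beta_d(s_0)}$. In that case, Lemma 4.1 and (5) give:

$(*)$ If $\dim$ is $C^\infty$ near $A^0$, then $Q(A,p,b(s))$ is $C^\infty$ near $(A^0,p^0,s_0)$.

For rational $s$, the vector $b(s)$ has the form $\sigma\mu$ required in Sections 4–6.

*Proof of Theorem C(b).* At $(A^0,p^0,b(s_0))$ we have $Q=0$, and $\vartheta$ is the left side of (2). By (5) and continuity of $P$, we have $\vartheta<\alpha$ near $A^0$ for a rational $s$ close to $s_0$.

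If $\dim$ were $\alpha$-Hölder near $A^0$, so would be $Q(\cdot,p^0,b(s))$, by Lemma 4.1 and (5). This contradicts Proposition 6.1. ∎

*Proof of Theorem C(a).* Say $A_1^0$ is $j$-proximal, and suppose that $\dim$ is smooth near $A^0$. Fix a rational $s$ close to $s_0$. Let $b=b(s)$, let $v$ be the letter $1$, and let $p^1=(1,\delta,\dots,\delta)$.

At $A^0$, the quantity $\Delta$ vanishes for $\delta=0$. By upper semicontinuity, it tends to $0$ with $\delta$. Since $b_j<1$, we can fix $\delta>0$ and $\alpha<1$ so that, for the weights $p^1$, we have $\vartheta<\alpha$ on a small neighbourhood $U$ of $A^0$.

By $(*)$ and Lemma 4.2(i), Lemma 4.3 applies to
$$f(A,z)=Q(A,(1-z)p^0+zp^1,b).$$
So $Q(\cdot,p^1,b)$ is smooth on a nonempty open subset of $U$. This contradicts Proposition 6.1, applied to a small ball in that subset. ∎

*Proof of Theorem B.* Suppose that $\dim$ is smooth near a tuple $A^0$ with an elliptic product. Both properties are open, so we may perturb $A^0$. Assume therefore that $s_0\ne1$ and that $A_1^0$ is proximal or elliptic. The proximal case contradicts Theorem C(a).

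Now let $A_1^0$ be elliptic. The map $s\mapsto\beta_1(s)$ is a local diffeomorphism at $s_0$. So, by $(*)$, $Q(A,p,\sigma)$ is smooth near $(A^0,p^0,\beta_1(s_0))$. We construct weights and an exponent to which Proposition 6.2 applies.

*Choice of a word.* Since $Q$ is invariant under conjugation, we may assume that $A_1^0=r_1R$, with $R$ a rotation. After a further perturbation, $A_2^0=r_2B$, where $B$ has singular values $1$ and $\varsigma<1$. Let $Bu'=u$ with $u,u'$ unit vectors.

The rotations for which $R^ku=\pm u'$ for some $k\ge0$ are dense. Perturb $R$ to one of them, and take $k$ minimal. Then $BR^k$ has eigenvalues of moduli $1$ and $\varsigma$. By minimality of $k$, there is $\kappa\in(0,1)$ with
$$\|BR^iB\|\le\kappa\qquad(0\le i<k).$$
Let $v$ be the letter $2$ followed by $k$ letters $1$.

*Choice of weights.* For large odd $\sigma$, set
$$x=\sigma^{-2},\qquad p_1=xr_1^{-\sigma},\qquad p_2=x^{-k}r_2^{-\sigma}.$$
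Then $\Delta=(k+1)Q$, while $\gamma=\log(1/\varsigma)$ does not depend on $\sigma$.

First give the other generators weight zero. A word with $m$ letters $2$ contributes
$$x^{i_0}\prod_{l=1}^mx^{i_l-k}\cdot\|R^{i_0}BR^{i_1}B\cdots BR^{i_m}\|^\sigma .$$
Let $n'$ be the number of indices $1\le l\le m$ with $i_l<k$. At least $(n'-1)/2$ of these are less than $m$ and have the same parity. The corresponding factors $BR^{i_l}B$ are disjoint, so the norm is at most $\kappa^{(n'-1)/2}$.

All words with $m$ letters $2$ therefore contribute at most $C_\sigma\Lambda^m$ in total, where
$$\Lambda=\frac1{1-x}+kx^{-k}\kappa^{\sigma/2}=1+O(\sigma^{-2}).$$
Hence $W_n\le C_\sigma(n+1)\Lambda^n$, and $Q\le C\sigma^{-2}$.

Fix $\sigma$ so large that $2(\sigma+1)\Delta<\gamma$. By upper semicontinuity, this persists when the remaining weights are small and positive. By continuity, it then holds on a small neighbourhood $U$ of the perturbed tuple. On $U$, the product $A_v$ is proximal and $A_1$ is elliptic.

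Apply Lemma 4.3 along the segment from $(p^0,\beta_1(s_0))$ to $(p,\sigma)$. It shows that $Q(\cdot,p,\sigma)$ is smooth on a nonempty open subset of $U$. This contradicts Proposition 6.2, and proves the first assertion.

*The equivalence.* Proposition 3.1 gives (3)⇒(2), and (2)⇒(1) is trivial. For (1)⇒(3) we use Avila's theorem [Y, Proposition 6]: in $SL_2(\mathbb R)^N$, every tuple that is not uniformly hyperbolic is a limit of tuples having an elliptic product. After normalising determinants, uniform hyperbolicity is domination. So condition (1) and the first assertion force $A^0$ to be dominated.

Suppose finally that $A^0$ is dominated and $s_0=1$. The norm pressure $P_*(s)=\lim\frac1n\log\sum_{|w|=n}\|A^0_w\|^s$ is analytic in $s$, as in Section 3. We have $P(A^0,s)=P_*(s)$ for $s\le1$. Domination gives $P(A^0,s)\le P_*(s)-c(s-1)$ for $1\le s\le2$. So $P(A^0,\cdot)$ is not differentiable at $1$, and Lemma 4.1 rules out smoothness of $\dim$ near $A^0$. ∎

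*Proof of Corollary D.* Strong separation is an open condition. Comparing volumes of small neighbourhoods of the attractor shows that it implies $A\in\mathcal A$.

By the results quoted in Section 1, the Hausdorff dimension equals $\dim A$ on the dense set of Zariski dense tuples. This gives the last assertion. Moreover, if the Hausdorff dimension is continuous on an open set, it equals $\dim$ throughout that set. This transfers all the negative conclusions.

For the positive direction, let $d=2$ and let $A$ be dominated and irreducible. This is an open condition, and every $A_i$ is proximal. A finite invariant set of lines must therefore consist of eigenlines of $A_1$. No proximal matrix interchanges two lines, so each of these lines would be invariant, contrary to irreducibility. Thus $A$ is strongly irreducible, and [BHR] applies throughout a neighbourhood of $A$. ∎

**What is not proved.** For $d\ge3$, or for planar systems with orientation-reversing generators, we do not show that every non-dominated tuple is a point of non-smoothness. We do not determine the optimal exponent in Theorem A.

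## References

[Ba] P. G. Barrientos, *Pointwise Hölder continuity of Lyapunov exponents of random matrix products*, arXiv:2610.12698.

[BD] J. Bezerra, P. Duarte, *Upper bound on the regularity of the Lyapunov exponent for random products of matrices*, arXiv:2208.03575.

[BG] J. Bochi, N. Gourmelon, *Some characterizations of domination*, Math. Z. 263 (2009).

[BHR] B. Bárány, M. Hochman, A. Rapaport, *Hausdorff dimension of planar self-affine sets and measures*, Invent. Math. 216 (2019).

[CS] M. J. Colbrook, G. Stepaniants, *Numerical Linear Algebra, Explained: Twenty Problem Resolutions*, arXiv:2611.40370, Theorem 2.3.

[EW] J. Epperlein, F. Wirth, *The joint spectral radius is pointwise Hölder continuous*, Linear Algebra Appl. (2025).

[F] K. Falconer, *The Hausdorff dimension of self-affine fractals*, Math. Proc. Cambridge Philos. Soc. 103 (1988).

[FS] D.-J. Feng, P. Shmerkin, *Non-conformal repellers and the continuity of pressure for matrix cocycles*, Geom. Funct. Anal. 24 (2014).

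[GL] Y. Guivarc'h, É. Le Page, *Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions*, Ann. Inst. H. Poincaré Probab. Statist. 52 (2016).

[GM] I. Goldsheid, G. Margulis, *Lyapunov indices of a product of random matrices*, Russian Math. Surveys 44 (1989).

[JM] N. Jurga, I. D. Morris, *Analyticity of the affinity dimension for planar iterated function systems with matrices which preserve a cone*, arXiv:1904.07699.

[LPZ] J. Li, W. Pan, Z. Zhang, *Dimension of affine iterated function systems on $\mathbb R^d$*, arXiv:2610.15485.

[M] I. D. Morris, *An inequality for the matrix pressure function and applications*, Adv. Math. 302 (2016).

[MS] I. D. Morris, Ç. Sert, *A variational principle relating self-affine measures to self-affine sets*, preprint (2023).

[R1] D. Ruelle, *Analyticity properties of the characteristic exponents of random matrix products*, Adv. Math. 32 (1979).

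[R2] D. Ruelle, *Repellers for real analytic maps*, Ergodic Theory Dynam. Systems 2 (1982).

[R3] D. Ruelle, *Thermodynamic Formalism*, 2nd ed., Cambridge University Press, 2004.

[Ra] A. Rapaport, *On self-affine measures associated to strongly irreducible and proximal systems*, Adv. Math. (2024).

[RU] M. Roy, M. Urbański, *Real analyticity of Hausdorff dimension for higher dimensional graph directed Markov systems*, Math. Z. 260 (2008).

[ST] B. Simon, M. Taylor, *Harmonic analysis on SL(2,R) and smoothness of the density of states in the one-dimensional Anderson model*, Comm. Math. Phys. 101 (1985).

[T1] H. Tanaka, *Asymptotic solution of Bowen equation for perturbed potentials on shift spaces with countable states*, arXiv:2011.05644.

[T2] H. Tanaka, *Dimension estimates in nonconformal graph directed iterated function systems via asymptotic perturbation*, arXiv:2307.10564.

[Y] J.-C. Yoccoz, *Some questions and remarks about SL(2,R) cocycles*, in *Modern Dynamical Systems and Applications*, Cambridge University Press, 2004.
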